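\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Tree duality for matchings]{A short proof of the tree duality for matchings in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrache and Z\"ust proved that every pseudometric on an even number of points dominates a tree-like pseudometric with the same matching number. We give a one-page proof, which rests on a single exchange along an augmenting path and needs no compactness, linear programming or min-max theorem. It also yields a closed formula for the tree-like pseudometric.
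\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set of cardinality $2n$, $n\ge1$. By a \emph{matching} of $X$ we mean a set $\pi$ of $n$ disjoint pairs of points of $X$. For a symmetric function $d:X\times X\to\R$, the \emph{weight} of $\pi$ and the \emph{matching number} of $X$ are
\[
d(\pi):=\sum_{\{x,y\}\in\pi}d(x,y)\qquad\text{and}\qquad m(X,d):=\min_\pi d(\pi)\ .
\]
A pseudometric $D$ is called \emph{tree-like} if all points $x_1,x_2,x_3,x_4$, distinct or not, satisfy
\begin{equation}\label{fourpoint}
D_{13}+D_{24}\le\max\{D_{12}+D_{34},\,D_{14}+D_{23}\}\ ,
\end{equation}
where $D_{ij}:=D(x_i,x_j)$. On a finite set, these are exactly the pseudometrics $f^*d_T$ obtained by pulling back the path metric of a finite tree $T$ with positive edge lengths under a map $f$ to its vertices, see \cite{Bu}.

The purpose of this note is a short proof of the following result.

\begin{Thm}[{Petrache--Z\"ust \cite[Theorem~1.1]{PZ}}]\label{mainthm}
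Every pseudometric space $(X,d)$ of even cardinality carries a tree-like pseudometric $D\le d$ such that $m(X,D)=m(X,d)$.
\end{Thm}

Equivalently, $m(X,d)$ is the maximum of $m(X,f^*d_T)$ over all $1$-Lipschitz maps $f$ from $X$ to metric trees. This is the unoriented Kantorovich duality of \cite{PZ}. The tree found there has in addition total length $m(X,d)$, and we recover this property in Proposition~\ref{length}.

\subsection{Duality for an odd number of points}
In \cite{PZ}, compactness provides a minimal pseudometric $D\le d$ with the right matching number. Most of the work goes into showing that each pair of points lies in some minimal matching for $D$, by a perturbation that has to respect all degenerate triangle inequalities. A case analysis of the cycles formed by two matchings then gives \eqref{fourpoint}.

We avoid these steps by adding one point and proving more.

\begin{Thm}\label{oddthm}
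Every pseudometric space $(Y,d)$ of odd cardinality carries a tree-like pseudometric $D\le d$ such that
\[
m(Y\setminus\{v\},D)=m(Y\setminus\{v\},d)\qquad\text{for all }v\in Y\ .
\]
\end{Thm}

The gain is a normalization. After adding a suitable term $g(x)+g(y)$ to $d(x,y)$, all sets $Y\setminus\{v\}$ have the same matching number. This number does not change when the longest side of a triangle is shortened to the length of the second longest (Lemma~\ref{lowering}). Repeating the operation leads to the ultrametric inequality, and subtracting $g(x)+g(y)$ again gives $D$. No triangle inequality has to be maintained along the way.

\subsection{Odd cuts and ultrametrics}
A second known route to Theorem~\ref{mainthm} goes through combinatorial optimization. The theorem of Edmonds and Johnson \cite{EJ} and linear programming duality give a fractional packing of odd cuts of total weight $m(X,d)$. Uncrossing makes the packing laminar, and a laminar family is a tree; see \cite[Section~3]{AAAT} for a recent account of these steps. The min-max theorems in this circle of ideas have short proofs, due to Schrijver \cite{Sch} and Seb\H{o} \cite{Se87}. Our argument replaces the whole chain, including the proof of the min-max theorem.

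The tree that we obtain is essentially known in that language. Seb\H{o} \cite{Se90}, \cite{Se26} constructs a canonical packing of cuts from the level sets of a function that corresponds to our $g$, and Gabow \cite{Gab} interprets canonical dual variables as weights of matchings and $2$-factors. Closest to this note is the work of Cygan, Gabow and Sankowski \cite[Section~6]{CGS}. They use the reweighting \eqref{defw} below, in a version for an even number of vertices, and show that the components of its threshold graphs are the blossoms of an optimal dual solution. Their proof goes through the existence of a special optimal solution of Edmonds' dual program. What we contribute is the direct verification by Lemma~\ref{lowering}, which presupposes no duality.

The remaining ingredients are classical. Lemma~\ref{lowering} is a weighted relative of Gallai's lemma on factor-critical graphs \cite{Gal}, and it is proved with an augmenting path in the sense of Berge \cite{Be}. Iterating it resembles the saturation argument in the proofs of Tutte's theorem by Tutte and Lov\'asz, see \cite[Section~1.1]{Se26}. The iteration computes the subdominant ultrametric. Passing from there to a tree metric is the idea behind the Farris transform and Gromov's approximating trees, see \cite{Gr}, \cite{DHHKMW}.

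\section{Proof of the main theorems}

\subsection{Proof of Theorems~\ref{mainthm} and~\ref{oddthm}}\label{proofs}
Let $\#Y=2n+1$ and write $Y-v$ for $Y\setminus\{v\}$. A \emph{$k$-matching} is a set of $k$ disjoint pairs in $Y$, and it \emph{misses} the points that lie in none of them. So the $n$-matchings are the matchings of the sets $Y-v$. We call a symmetric function $u:Y\times Y\to\R$ \emph{$c$-balanced} if $m(Y-v,u)=c$ for all $v\in Y$. The diagonal values $u(x,x)$ play no role in this definition and need not vanish.

\begin{Lem}\label{lowering}
Let $u$ be $c$-balanced and let $x,y,z$ be distinct points with
\[
u(x,z)>t:=\max\{u(x,y),u(y,z)\}\ .
\]
Then $u$ stays $c$-balanced when the value $u(x,z)=u(z,x)$ is lowered to $t$.
\end{Lem}

\begin{proof}
No weight increases, and only the matchings containing $\{x,z\}$ are affected. Hence it suffices to show that $u(\alpha)+t\ge c$ for every $(n-1)$-matching $\alpha$ that misses $x$ and $z$.

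Let $\beta$ be a matching of $Y-y$ with $u(\beta)=c$. The components of the symmetric difference $\alpha\sd\beta$ are paths and cycles whose edges alternate between $\alpha$ and $\beta$. Since $\#\beta>\#\alpha$, one of them is a path $P$ with first and last edge in $\beta$. Its two endpoints are missed by $\alpha$. But $\alpha$ misses only one point besides $x$ and $z$, so by symmetry we may assume that $x$ is an endpoint of $P$.

Now $\alpha\sd P$ is an $n$-matching. The $(n-1)$-matching $\beta\sd P$ misses $y$ and the endpoints of $P$, so adding $\{x,y\}$ turns it into an $n$-matching too. Therefore
\[
2c\le u(\alpha\sd P)+u(\beta\sd P)+u(x,y)=u(\alpha)+u(\beta)+u(x,y)\le u(\alpha)+c+t\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oddthm}]
\textbf{Step 1.} \emph{Balancing.} Put
\begin{equation}\label{defw}
g(x):=m(Y-x,d)\ ,\qquad w(x,y):=d(x,y)+g(x)+g(y)\ ,
\end{equation}
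and $c:=\sum_{x\in Y}g(x)$. Passing from $d$ to $w$ adds $c-g(v)$ to the weight of every matching of $Y-v$, so $w$ is $c$-balanced. For $x\ne y$, replacing $x$ by $y$ in a minimal matching of $Y-y$ shows that $g(x)\le g(y)+d(x,y)$. Thus
\begin{equation}\label{diagonal}
w(x,x)\le w(x,y)\qquad\text{for all }x,y\in Y\ .
\end{equation}

\textbf{Step 2.} \emph{Lowering.} Start with $u=w$ and apply Lemma~\ref{lowering} as long as possible. The process stops, because values only decrease and stay in the finite set $w(Y\times Y)$. Each step preserves \eqref{diagonal}, since $t\ge u(x,y)\ge u(x,x)$ and $t\ge u(z,y)\ge u(z,z)$. We end with a $c$-balanced function $u\le w$ such that
\begin{equation}\label{ultra}
u(x,z)\le\max\{u(x,y),u(y,z)\}\qquad\text{for all }x,y,z\in Y\ .
\end{equation}
Indeed, for distinct points this is the stopping condition, for $x=z$ it is \eqref{diagonal} for $u$, and for $y\in\{x,z\}$ it is trivial.

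\textbf{Step 3.} \emph{Undoing the balancing.} Put
\[
D(x,y):=u(x,y)-g(x)-g(y)\ .
\]
Then $D\le d$, and $m(Y-v,D)=c-(c-g(v))=m(Y-v,d)$ for all $v$.

It is enough to check \eqref{fourpoint} for $u$, because each of its three sums contains each $g(x_i)$ once. Shifting the indices cyclically does not change \eqref{fourpoint}, so we may assume that $u_{12}$ is the smallest of $u_{12},u_{23},u_{34},u_{14}$. Then \eqref{ultra} gives $u_{13}\le u_{23}$ and $u_{24}\le u_{14}$, and \eqref{fourpoint} follows by adding these.

Finally, $D$ is symmetric, and $D(x,x)=0$ as the diagonal was never altered. So \eqref{fourpoint} with $x_2=x_4$ is the triangle inequality, which in turn forces $D\ge0$. Hence $D$ is a tree-like pseudometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Form $Y$ by adding to $X$ a copy $v$ of one of its points, at distance zero from the original. Apply Theorem~\ref{oddthm} and restrict $D$ to $Y-v=X$.
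\end{proof}

\subsection{Structure of the constructed tree}
The proof is now complete, and we add two complements. The first is that the order of the lowerings does not matter.

\begin{Prop}\label{formula}
With $g$ and $w$ as in \eqref{defw}, the pseudometric constructed in Subsection~\ref{proofs} is
\[
D(x,y)=\min_{x=x_0,x_1,\dots,x_k=y}\ \max_{1\le i\le k}w(x_{i-1},x_i)\ -\ g(x)-g(y)\ ,
\]
where the minimum runs over all chains in $Y$ with $k\ge1$. In particular, if $d$ takes integer values, then so does $D$.
\end{Prop}

\begin{proof}
For a symmetric function $u$, let $\hat u(x,y)$ be the above min-max with $u$ in place of $w$. A lowering as in Lemma~\ref{lowering} leaves $\hat u$ unchanged, since any link between $x$ and $z$ in a chain can be rerouted through $y$. The final function $u$ satisfies $\hat u=u$ by \eqref{ultra}, and so it equals $\hat w$.
\end{proof}

\begin{Expl}
Let $X=\{1,\dots,6\}$ be the vertex set of a hexagon with its graph metric, and add a copy of $1$. Then $g=3$ at the odd vertices and at the copy, and $g=2$ at the even vertices. Neighbors have $w=6$, and no two distinct points have a smaller value, so $u=6$ off the diagonal. Thus $D$ is the metric of a tripod with legs of length one, with $1,3,5$ at the center and $2,4,6$ at the tips. Its matching number is $3=m(X,d)$.
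\end{Expl}

The second complement is the statement on the length $\cH^1(T)$ of the tree in \cite[Proposition~3.4]{PZ}. It follows from Theorem~\ref{mainthm} by the usual parity count.

\begin{Prop}\label{length}
For every pseudometric space $(X,d)$ of even cardinality there are a finite metric tree $T$ and a $1$-Lipschitz map $f:X\to T$ such that
\[
\cH^1(T)=m(X,f^*d_T)=m(X,d)\ .
\]
\end{Prop}

\begin{proof}
Write the pseudometric of Theorem~\ref{mainthm} as $D=f^*d_T$, where $f$ maps $X$ to the vertices of a finite tree $T$ with positive edge lengths. Each edge splits $X$ into two parts, and we call it \emph{odd} if both have odd cardinality. In any matching, the number of pairs separated by an edge is odd exactly when the edge is odd.

In a minimal matching for $D$ this number is at most one. Otherwise some edge separates two pairs $\{x,y\}$, $\{x',y'\}$, say with $x$ and $x'$ on the same side, and passing to $\{x,x'\}$, $\{y,y'\}$ saves at least twice the length of that edge. Hence $m(X,f^*d_T)$ is the total length of the odd edges.

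Now contract all other edges. This increases no distance, and by the same formula for the new tree it preserves the matching number. Only odd edges remain, so the matching number is the length of the new tree.
\end{proof}

\end{document}
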